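\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ep{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\large\bf A short proof of the Harnack inequality\\
for elliptic and parabolic equations\\
with a drift of nonpositive divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Harnack inequality is one of the basic facts about second order equations with measurable
coefficients. This paper gives a short proof of it for equations with a singular drift.

The equations in question are
$${\cal L}u\equiv-D_i\big(a_{ij}(x)D_ju\big)+b_i(x)D_iu=0,\eqno({\bf DE})$$
$${\cal M}u\equiv\partial_tu-D_i\big(a_{ij}(x;t)D_ju\big)+b_i(x;t)D_iu=0.\eqno({\bf DP})$$
Their leading coefficients are measurable, and for some $\nu>0$
\begin{equation}\label{ell}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}\xi_j\xi'_i|\le\nu^{-1}|\xi||\xi'|,
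\qquad \xi,\xi'\in\mathbb R^n.
\end{equation}
For a symmetric matrix this is the usual two-sided bound on its quadratic form; symmetry will not
be needed. The drift ${\bf b}=(b_i)$ is subject to the condition
\begin{equation}\label{div}
{\rm div}({\bf b})\le0\quad\mbox{as a distribution}.
\end{equation}

For ${\bf b}\equiv0$, the H\"older continuity of solutions is due to E.~De~Giorgi \cite{DG} and
J.~Nash \cite{Na}, and the Harnack inequality to J.~Moser \cite{Mo1}, \cite{Mo2}. Simpler proofs of
the parabolic inequality were found later by Moser himself \cite{Mo3} and, on the basis of growth
lemmas in the sense of E.M.~Landis \cite{La}, by E.~Ferretti and M.V.~Safonov \cite{FS}; see also
the survey \cite{DMV}.

A.I.~Nazarov and N.N.~Ural'tseva \cite[Theorems 2.5 and 3.7]{NU} proved the Harnack inequality for
Lipschitz solutions under the condition (\ref{div}), with ${\bf b}$ in the scale-invariant Morrey
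space $\mathbb M^\alpha_{q,\ell}$, where
\begin{equation}\label{alpha}
\alpha\equiv\frac nq+\frac2\ell-1\in[0,1[
\end{equation}
(infinite $q$ or $\ell$ is allowed). Divergence-free drifts in $L_\infty(BMO^{-1})$ were treated by
G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s \cite{SSSZ}. For divergence-free drifts
in supercritical Lebesgue spaces, Harnack inequalities at a single scale were obtained by
M.~Ignatova, I.~Kukavica and L.~Ryzhik \cite{IKR} and by D.~Albritton and H.~Dong \cite{AD}. The
latter authors follow \cite{Mo3} and remark that (\ref{div}) can be allowed if ${\bf b}\in L_2$.
This does not cover the theorems of \cite{NU}: the drift $-2(x_1,x_2,0)/(x_1^2+x_2^2)$, which arises
for axisymmetric flows, satisfies their hypotheses and is not locally square integrable.\medskip

We prove both theorems of \cite{NU} in their full range of exponents. The parabolic proof in
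\cite{NU} combines Moser's iteration, a lemma on propagation of measure in time, De Giorgi's lemma
on shrinking level sets, stacks of straight and slanted cylinders, and a chain of cylinders; the
elliptic case has its own proof. The argument below needs two lemmas, each obtained from one test
function.

In the first lemma we subtract the paraboloid $|x|^2-t$ from a subsolution. Then no cut-off
functions are required, the main drift term has the right sign, and a differential inequality takes
the place of the iteration. In the second lemma a logarithm of a supersolution is shown to be nearly
independent of $x$, so that the drift enters only as the coefficient in Gronwall's inequality. The
theorem follows by applying these lemmas to $u\circ T^j$, where $T$ is the parabolic contraction
toward the point at which $u$ is estimated. This one map replaces all the geometric constructions.
The only outside results used are the inequalities of Gagliardo--Nirenberg, Poincar\'e and Gronwall.

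The individual devices have well-known sources. The differential inequality for integrals over level
sets is that of O.A.~Ladyzhenskaya and N.N.~Ural'tseva \cite[Ch.~II, \S5]{LU}, and P.~Tilli
\cite{Ti} used a differential inequality to avoid iteration in the local elliptic theory. Barriers
serve as cut-offs in the work of L.~Caffarelli and A.~Vasseur \cite{CV}. Weighted means of the
logarithm go back to \cite{Na} and \cite{Mo2}, and the use of a bounded logarithm to obtain a lower
bound is due to S.N.~Kruzhkov \cite{Kr}; see \cite{GI} for a recent version. The plan of deriving the
Harnack inequality from a growth lemma and a local maximum estimate comes from \cite{La}, \cite{KS}
and \cite{FS}, and it is also the plan of \cite{NU}. What is offered here is the way of carrying it
out in the presence of the drift.

Section 2 contains the proof for ({\bf DP}). The result for ({\bf DE}) is deduced from it in
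Section 3.\medskip

Our notation is mostly that of \cite{NU}. Throughout, $n\ge2$, $z=(x;t)\in\mathbb R^n\times\mathbb R$,
$Du$ is the gradient in $x$, and we sum over repeated indices. We write $B_R(x^0)$ for an open ball,
$$Q_R(x^0;t^0)=B_R(x^0)\times\,]t^0-R^2,t^0[,\qquad B_R=B_R(0),\qquad Q_R=Q_R(0;0).$$
Further, $|E|$ is the Lebesgue measure of $E$, $f_+=\max\{f,0\}$, and $q'$ is the H\"older conjugate
of $q$. For a cylinder $Q$, the norm $\|f\|_{q,\ell,Q}$ is the $L_\ell$-norm in $t$ of the $L_q$-norm
in $x$, and
$$\|f\|^2_{{\cal V}(Q)}=\|f\|^2_{2,\infty,Q}+\|Df\|^2_{2,2,Q},\qquad
\|f\|_{\mathbb M^\alpha_{q,\ell}(Q)}=\sup_{Q_\rho(z)\subset Q}\rho^{-\alpha}\|f\|_{q,\ell,Q_\rho(z)}.$$
The space $\mathbb M^\alpha_q(B)$ on a ball $B$ is defined in the same way, with balls and
$L_q$-norms. Lipschitz functions are extended by continuity to the closure of their domain.

The letters $C$ and $c$ denote positive constants which depend only on $n$, $\nu$, $q$, $\ell$ and
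on the bound ${\cal N}$ for the drift in the statement being proved.

\section{Parabolic case}

In this section (\ref{ell}), (\ref{div}) and (\ref{alpha}) are always assumed. Note that
(\ref{alpha}) implies $q>1$ and $\ell>1$.

A Lipschitz function $u$ is a subsolution of ${\cal M}u=0$ in a cylinder $Q$ if
\begin{equation}\label{sub}
\int\big(\partial_tu\,\eta+a_{ij}D_juD_i\eta+b_iD_iu\,\eta\big)\,dxdt\le0
\end{equation}
for all Lipschitz $\eta\ge0$ with compact support in $Q$. It is a supersolution if $-u$ is a
subsolution, and a solution if it is both. For the same $\eta$, the condition (\ref{div}) gives,
after mollification,
\begin{equation}\label{sign}
\int b_iD_i\eta\,dxdt\ge0.
\end{equation}
Neither inequality contains $\partial_t\eta$. Hence both remain valid if the Lipschitz function
$\eta\ge0$ vanishes only on the lateral surface of $Q$ and the integration is restricted to any
time interval. To see this, multiply $(\eta-\ep)_+$ by a cut-off function of $t$ and use dominated
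convergence.

Let $T(x;t)=(x^0+\lambda x;t^0+\lambda^2t)$, $\lambda>0$. If $u$ is a (sub/super)solution in $TQ$,
then $u\circ T$ is a (sub/super)solution in $Q$ of the equation with coefficients $a_{ij}\circ T$ and
$\lambda\,{\bf b}\circ T$. These satisfy (\ref{ell}) and (\ref{div}), and
\begin{equation}\label{scale}
\|\lambda\,{\bf b}\circ T\|_{q,\ell,Q}=\lambda^{-\alpha}\|{\bf b}\|_{q,\ell,TQ}.
\end{equation}

The size of the drift will enter through the measure and the exponents
$$d\mu=(1+|{\bf b}|)\,dxdt,\qquad \varkappa=\frac1{\max\{q',\ell'\}}\in\,]0,1],\qquad
p=2+\frac{2(1-\alpha)}n>2.$$

{\bf Proposition A}. {\it Let $Q$ be $Q_1$ or $Q_2$, and let $\|{\bf b}\|_{q,\ell,Q}\le{\cal N}$.
If $g$ is measurable and $0\le g\le1$, then
\begin{equation}\label{A1}
\int\limits_Qg\,d\mu\le C\bigg(\int\limits_Qg\,dxdt\bigg)^{\varkappa}.
\end{equation}
If $f$ is Lipschitz and vanishes on the lateral surface of $Q$, then}
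\begin{equation}\label{A2}
\bigg(\int\limits_Q|f|^p\,d\mu\bigg)^{\frac1p}\le C\|f\|_{{\cal V}(Q)}.
\end{equation}

\begin{proof}
By the H\"older inequality, $\int_Q|h|\,d\mu\le C\|h\|_{q',\ell',Q}$ for any $h$. For $h=g$ the
right-hand side is at most $C\|g\|_{L_{1/\varkappa}(Q)}$, and (\ref{A1}) follows from
$g^{1/\varkappa}\le g$. For $h=|f|^p$ it equals $C\|f\|^p_{r,l,Q}$, where $r=pq'$ and $l=p\ell'$ lie
in $]2,\infty[$ and
$$\frac nr+\frac2l=\frac{n+1-\alpha}p=\frac n2.$$
For such exponents the Gagliardo--Nirenberg inequality \cite[Ch.~II, \S2]{LSU} reads
$\|\varphi\|_{L_r}\le C\|\varphi\|_{L_2}^{1-2/l}\|D\varphi\|_{L_2}^{2/l}$,
$\varphi\in W^1_2(\mathbb R^n)$. Apply it to $f(\cdot;t)$, raise to the power $l$ and integrate in
$t$. This gives $\|f\|_{r,l,Q}\le C\|f\|_{{\cal V}(Q)}$.
\end{proof}

{\bf Lemma 2.1} (local maximum estimate). {\it Let
$R^{-\alpha}\|{\bf b}\|_{q,\ell,Q_R(z)}\le{\cal N}$. Then every Lipschitz subsolution $w\le1$ in
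$Q_R(z)$ satisfies
\begin{equation}\label{max}
w(z)\le N_1\bigg(R^{-n-2}\int\limits_{Q_R(z)}w_+\,dxdt\bigg)^{\sigma},
\end{equation}
where $N_1=N_1(n,\nu,q,\ell,{\cal N})$ and $\sigma=\sigma(n,q,\ell)>0$.}

\begin{proof}
By (\ref{scale}) we may take $Q_R(z)=Q_1$. We may also assume that $w(0;0)>0$. For $0\le k<w(0;0)$
put
$$f=\big(w-|x|^2+t-k\big)_+,\qquad A_k=\{f>0\},\qquad F(k)=\int\limits_{Q_1}f\,d\mu.$$
Since $f$ is continuous and $f(0;0)>0$, we have $F(k)>0$. The function $F$ is Lipschitz, and
$F'(k)=-\mu(A_k)$ for almost all $k$.

Clearly $0\le f\le w_+\le1$, and $f=0$ for $|x|=1$ and for $t=-1$. Almost everywhere in $A_k$ we have
$\partial_tw=\partial_tf-1$ and $Dw=Df+2x$. Write (\ref{sub}) for $w$ with $\eta=f$ on the interval
$]-1,\tau[$. The term $b_iD_if\,f=\frac12b_iD_i(f^2)$ has a nonnegative integral by (\ref{sign}), so
we drop it and obtain
$$\frac12\int\limits_{B_1}f^2(x;\tau)\,dx+\nu\int\limits_{-1}^\tau\!\int\limits_{B_1}|Df|^2\,dxdt\le
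\int\limits_{-1}^\tau\!\int\limits_{B_1}\Big(f+\frac2\nu|Df|+2|{\bf b}|f\Big)\,dxdt.$$
The last integrand vanishes almost everywhere outside $A_k$. Hence the Young inequality gives
$\|f\|^2_{{\cal V}(Q_1)}\le C\mu(A_k)$. By the H\"older inequality and (\ref{A2}),
$$F(k)\le C\|f\|_{{\cal V}(Q_1)}\,\mu(A_k)^{1-\frac1p}\le C\mu(A_k)^{\frac32-\frac1p}.$$
As $p>2$, we can write $\frac32-\frac1p=\frac1{1-\gamma}$ with $0<\gamma<1$. Then
$F^{1-\gamma}\le-CF'$, that is, $(F^\gamma)'\le-c$ almost everywhere in $]0,w(0;0)[$. Integration
over this interval yields
$$c\,w(0;0)\le F(0)^\gamma\le\bigg(\int\limits_{Q_1}w_+\,d\mu\bigg)^\gamma,$$
and (\ref{A1}) gives (\ref{max}) with $\sigma=\gamma\varkappa$.
\end{proof}

From now on we denote $P=B_{\frac32}\times\,]-4,-\frac54[$.\medskip

{\bf Lemma 2.2} (growth lemma). {\it Let $\|{\bf b}\|_{q,\ell,Q_2}\le{\cal N}$ and $\delta>0$. There
is $N_2(\delta)\ge1$, depending also on $n$, $\nu$, $q$, $\ell$ and ${\cal N}$, such that
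\begin{equation}\label{growth}
\inf_EV\le N_2(\delta)\inf_{Q_1}V
\end{equation}
for every Lipschitz supersolution $V\ge0$ in $Q_2$ and every measurable $E\subset P$ with
$|E|\ge\delta$.}

\begin{proof}
It suffices to consider the case $\inf_EV=1$. For a large parameter $L\ge2$ set
$$\Phi(\tau)=\frac1L\ln\Big(1+\frac1{\tau+\ep}\Big),\qquad\ep=\frac1{e^L-1},\qquad w=\Phi(V).$$
The function $\Phi$ decreases on $[0,\infty[$ from $1$ to $0$, and
$\Phi''=L(1+2\tau+2\ep)\Phi'^2\ge L\Phi'^2$. Thus $0\le w\le1$, and $w\le\Phi(1)<\frac1L$ on $E$.
Testing the inequality for $V$ with $-\Phi'(V)\eta$, we get
$$\int\big(\partial_tw\,\eta+a_{ij}D_jwD_i\eta+b_iD_iw\,\eta+\nu L|Dw|^2\eta\big)\,dxdt\le0.$$
In particular, $w$ is a subsolution. Let $\eta=\zeta(x)\ge0$ vanish on $\partial B_2$. By
(\ref{sign}) for the function $w\zeta$, we have for $-4\le t_1<t_2\le0$
\begin{equation}\label{log}
\int\limits_{B_2}w\zeta\,dx\,\bigg|_{t_1}^{t_2}
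+\nu L\int\limits_{t_1}^{t_2}\!\int\limits_{B_2}|Dw|^2\zeta\,dxdt
\le\int\limits_{t_1}^{t_2}\!\int\limits_{B_2}\Big(\frac1\nu|Dw|+|{\bf b}|w\Big)|D\zeta|\,dxdt.
\end{equation}
We use this inequality twice. The constants $C$ below do not depend on $L$ or $\delta$.\medskip

{\bf 1}. Take $\zeta=(4-|x|^2)^2$, $t_1=-4$, $t_2=0$. Since $|D\zeta|^2\le64\zeta$, the term with
$|Dw||D\zeta|$ is absorbed by the Young inequality. All the remaining terms are bounded, because
$0\le w\le1$. Therefore
\begin{equation}\label{grad}
\int\limits_G|Dw|^2\,dxdt\le\frac CL,\qquad\mbox{where}\quad G=B_{\frac32}\times\,]-4,0[.
\end{equation}

{\bf 2}. Now fix a nonnegative $\zeta\in{\cal C}_0^\infty(B_{\frac32})$ with integral $1$, and put
$$m(t)=\int w(x;t)\zeta(x)\,dx,\qquad g=|w-m|\ \ \mbox{in}\ G,\qquad g=0\ \ \mbox{outside}\ G.$$
Then $0\le g\le1$. Let $\overline w(t)$ be the ordinary mean of $w(\cdot;t)$ over $B_{\frac32}$. The
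Poincar\'e inequality $\int|w-\overline w|\,dx\le C\int|Dw|\,dx$ in this ball remains true with $m$
in place of $\overline w$, since $|m-\overline w|\le\max\zeta\int|w-\overline w|\,dx$. So
(\ref{grad}) and (\ref{A1}) give
\begin{equation}\label{small}
\int\limits_Gg\,dxdt\le\int\limits_Gg\,d\mu\le C\theta,\qquad\mbox{where}\quad\theta=L^{-\varkappa/2}.
\end{equation}
Insert $w\le m+g$ into the right-hand side of (\ref{log}). By (\ref{grad}) and (\ref{small}),
$$m(t_2)\le m(t_1)+C\theta+C\int\limits_{t_1}^{t_2}h(t)m(t)\,dt,\qquad
h(t)=\int\limits_{B_2}|{\bf b}(x;t)|\,dx.$$
Since $\int_{-4}^0h\,dt\le C$, Gronwall's inequality implies
$$m(t_2)\le C\big(m(t_1)+\theta\big),\qquad t_1<t_2.$$
If $(x;t_1)\in E$, then $m(t_1)\le w(x;t_1)+g(x;t_1)\le\theta+g(x;t_1)$. Averaging over
$(x;t_1)\in E$ and using (\ref{small}), we find that $m(t_2)\le C(1+\delta^{-1})\theta$ for all
$t_2>-\frac54$.\medskip

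For $z\in Q_1$ the cylinder $Q_{\frac12}(z)$ lies in $G\cap\{t>-\frac54\}$. As $w\le m+g$, the
integral of $w$ over it is at most $C(1+\delta^{-1})\theta$. Fix $L$, depending only on $\delta$,
$n$, $\nu$, $q$, $\ell$ and ${\cal N}$, so large that Lemma 2.1 gives $w(z)\le\frac12$. Then
$V\ge\Phi^{-1}(\frac12)\in\,]0,1[$ in $Q_1$, which is (\ref{growth}) with
$N_2(\delta)=1/\Phi^{-1}(\frac12)$.
\end{proof}

{\bf Theorem 2.3} (the Harnack inequality). {\it Suppose that the coefficients of ${\cal M}$ satisfy
(\ref{ell}) and (\ref{div}) in $Q_{2R}$, and that ${\bf b}\in\mathbb M^\alpha_{q,\ell}(Q_{2R})$ with
$q$, $\ell$, $\alpha$ as in (\ref{alpha}). Then every Lipschitz solution $u\ge0$ of ${\cal M}u=0$ in
$Q_{2R}$ satisfies
\begin{equation}\label{Harnack}
\sup_{Q_R(0;-2R^2)}u\le N_3\inf_{Q_R}u,
\end{equation}
where $N_3$ depends only on $n$, $\nu$, $q$, $\ell$ and
$\|{\bf b}\|_{\mathbb M^\alpha_{q,\ell}(Q_{2R})}$.}

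\begin{proof}
By (\ref{scale}) we may take $R=1$. Since a small constant can be added to $u$, we may assume that
$I\equiv\inf_{Q_1}u>0$. For $j=0,1,\dots$ put
$$\rho_j=\frac54-2^{-j-2},\qquad M_j=\sup_{Q_{\rho_j}(0;-2)}u.$$
The sequence $M_j$ is bounded, and $M_0$ is the left-hand side of (\ref{Harnack}).

Fix $j$ and a point $z=(y;s)\in Q_{\rho_j}(0;-2)$, and consider the contraction toward $z$,
$$T(x;t)=\Big(y+\frac{x-y}2\,;\ s+\frac{t-s}4\Big).$$
Since $|y|<\frac54$, $-\frac{57}{16}<s<-2$ and $\rho_{j+1}-\rho_j=2^{-j-3}$, we have
\begin{gather}
TQ_2\subset Q_2,\qquad TQ_1\subset P,\qquad Q_{\frac18}(z)\subset P,\label{geom1}\\
T^jQ_{\frac18}(z)=Q_{2^{-j-3}}(z)\subset Q_{\rho_{j+1}}(0;-2).\label{geom2}
\end{gather}
Each function $u_i=u\circ T^i$, $i\ge0$, solves an equation of the form ({\bf DP}) in $Q_2$. By
(\ref{scale}), the Morrey norm of its drift does not exceed that of ${\bf b}$. So both lemmas apply
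to all these equations with ${\cal N}=2\|{\bf b}\|_{\mathbb M^\alpha_{q,\ell}(Q_2)}$.

Lemma 2.2 with $E=TQ_1$ and $K=N_2(2^{-n-2}|Q_1|)$ gives
$$\inf_{Q_1}u_{i+1}=\inf_{TQ_1}u_i\le K\inf_{Q_1}u_i,\qquad\mbox{whence}\qquad\inf_{Q_1}u_j\le K^jI.$$
Let $\delta>0$ and $k=2N_2(\delta)K^jI$. The set $E=\{u_j>k\}\cap Q_{\frac18}(z)$ has measure less
than $\delta$, for otherwise Lemma 2.2 would give $k\le\inf_Eu_j\le\frac k2$. By (\ref{geom2}), the
function $w=(u_j-k)/M_{j+1}$ does not exceed $1$ in $Q_{\frac18}(z)$, so the integral of $w_+$ over
this cylinder is less than $\delta$. Lemma 2.1 now shows that
$$u(z)=u_j(z)\le k+N_1(8^{n+2}\delta)^\sigma M_{j+1}.$$

Choose $\delta$ so that $N_1(8^{n+2}\delta)^\sigma=\frac1{2K}$; this choice does not depend on $j$ or
$z$. Taking the supremum over $z$, we obtain
$$\frac{M_j}{K^j}\le2N_2(\delta)I+\frac12\cdot\frac{M_{j+1}}{K^{j+1}}.$$
The number $S=\sup_jK^{-j}M_j$ is finite, as $K\ge1$, and satisfies $S\le2N_2(\delta)I+\frac12S$.
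Thus $M_0\le S\le4N_2(\delta)I$.
\end{proof}

{\bf Remark 1}. The proof also covers ${\bf b}={\bf b}^{(1)}+{\bf b}^{(2)}$, where the sum satisfies
(\ref{div}) and each summand has its own pair of exponents subject to (\ref{alpha}), as in
\cite[Remark 5]{NU}. Indeed, (\ref{scale}) applies to each summand, and Proposition A holds with the
smaller of the two values of $\varkappa$ and the smaller of the two values of $p$.\medskip

{\bf Remark 2}. Lemma 2.2 involves the drift at one scale only, and it contains the decay of
oscillation from which the H\"older estimate and the Liouville theorem are derived in
\cite[Corollaries 3.6 and 3.7]{NU}. If $u$ is a Lipschitz solution in $Q_2$, then one of the functions
$u-\inf_{Q_2}u$ and $\sup_{Q_2}u-u$ is at least $\frac12\osc_{Q_2}u$ on half of $P$. Hence
$$\osc_{Q_1}u\le\Big(1-\frac1{2N_2(|P|/2)}\Big)\osc_{Q_2}u.$$

\section{Elliptic case}

A Lipschitz function $u$ is a solution of ${\cal L}u=0$ in a ball if
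$\int(a_{ij}D_juD_i\eta+b_iD_iu\,\eta)\,dx=0$ for all Lipschitz $\eta$ with compact support in that
ball.\medskip

{\bf Theorem 3.1} (the Harnack inequality). {\it Suppose that the coefficients of ${\cal L}$ satisfy
(\ref{ell}) and (\ref{div}) in $B_{2R}$, and that ${\bf b}\in\mathbb M^{\frac nq-1}_q(B_{2R})$ with
$\frac n2<q\le n$. Then every Lipschitz solution $u\ge0$ of ${\cal L}u=0$ in $B_{2R}$ satisfies
$$\sup_{B_R}u\le N_4\inf_{B_R}u,$$
where $N_4$ depends only on $n$, $\nu$, $q$ and $\|{\bf b}\|_{\mathbb M^{\frac nq-1}_q(B_{2R})}$.}

\begin{proof}
Regard $u$ and the coefficients as functions on $Q_{2R}$ that do not depend on $t$. Then $u$ solves
({\bf DP}). The condition (\ref{alpha}) holds with $\ell=\infty$ and $\alpha=\frac nq-1$, and the
parabolic Morrey norm of ${\bf b}$ equals the elliptic one. It remains to apply Theorem 2.3.
\end{proof}

Theorems 2.3 and 3.1 are Theorems 3.7 and 2.5 of \cite{NU}, respectively. The supplements sketched
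there, on weak solutions under further hypotheses and on removing (\ref{div}) when $\alpha=0$, are
not treated in this paper.

\end{document}
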